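\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb{C}}\def\E{\mathbb{E}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\d{\mathrm{d}}\def\cV{\mathcal{V}}\def\cC{\mathcal{C}}
\def\Ent{\operatorname{Ent}}\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\unig{m\otimes g}

\title{The Global Phase Transition of the Kuramoto Mean Field Game\\ with Intrinsic Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when heterogeneous oscillators in the Kuramoto mean field game become incoherent from every initial state. For an arbitrary frequency distribution, we prove a sharp inequality between control energy and coherence. It shows that incoherence minimizes the ergodic potential exactly up to the Penrose threshold. In the discounted game, it locates the transition of the minimizing equilibria up to a relative error of the order of the discount rate, uniformly in the distribution. When the distribution has a nonnegative Fourier transform, we prove global convergence up to the exact critical value of Carmona, Cormier and Soner, for minimizing equilibria of patient players and for all Nash equilibria of weakly heterogeneous populations. We also give an explicit range of global convergence for all equilibria and all parameters. Above the transition, minimizing equilibria of wide Gaussian populations never settle on a common frequency. The main tool is a trace formula for the heat equation on the circle.
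\end{abstract}

\noindent\textbf{Key words:} Mean field games, Kuramoto model, Phase transition, Trace formula.

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35Q89, 49N80, 91A16, 92B25

\section{Introduction}

In the synchronization game of Yin, Mehta, Meyn and Shanbhag \cite{YMMS}, each oscillator on the torus $\T$ has an intrinsic frequency drawn from a distribution $g$, and is subject to a noise of strength $\sigma$. It pays for changing its velocity and, with weight $\kappa$, for being out of phase with the others. Costs are either averaged over time or discounted at a rate $\beta>0$. The incoherent state $\unig$, where $m$ is the uniform measure on $\T$, is always an equilibrium. The basic question is for which $\kappa$ the population ends up in this state, wherever it starts. We write
\[
\nu:=\sigma^2/2,\qquad \gamma:=\beta+\nu .
\]

For identical oscillators the answer is known. Carmona, Cormier and Soner \cite{CCS} found the critical value $\gamma\sigma^2$. H\"ofer \cite{Ho} proved that below it every equilibrium converges to incoherence. Munoz \cite{Mu} proved that above it the synchronized stationary equilibrium is unique up to rotation, after a result of Cesaroni and Cirant \cite{CC} for the ergodic game at large $\kappa$.

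For heterogeneous oscillators, the threshold results we know of are local. The ergodic game and its variational formulation are studied by bifurcation analysis in \cite{YMMS,YMMS2}. For the discounted game with symmetric $g$, Carmona, Cormier and Soner \cite{CCS2} introduce
\begin{equation}\label{eq:kc}
\kappa_c(g):=\Big(\frac12\int_\R\frac{\gamma\nu+\omega^2}{(\gamma^2+\omega^2)(\nu^2+\omega^2)}\,g(\d\omega)\Big)^{-1}
\end{equation}
and a Penrose threshold $\kappa_P(g)$. They construct non-uniform stationary equilibria for $\kappa>\kappa_c(g)$. If the Fourier transform $\hat g$ is nonnegative and $\kappa<\kappa_c(g)$, they show that from every state close to $\unig$ some equilibrium converges to $\unig$. This leaves open whether these values govern the game far from incoherence.

There are two obstacles. A constant drift on the circle is not a gradient, so the Lyapunov functional of \cite{Ho} is not available. Also, a fast oscillator responds to a mean field more strongly than its linearization predicts; see \eqref{eq:cubic0}. One therefore cannot compare the game with its linearization one frequency at a time.

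Our results are stated in terms of
\begin{equation}\label{eq:kstar}
\kappa_*(y):=\Big(\frac12\max_{\theta\in\R}\int_\R\frac{g(\d\omega)}{y^2+(\omega-\theta)^2}\Big)^{-1},\qquad y>0 .
\end{equation}
The number $\kappa_*(\nu)$ is the Penrose threshold of \cite{CCS2} at $\beta=0$. The central result, Theorem~\ref{th:cost}, holds for \emph{every} $g$. It states that a population starting from incoherence can produce an order parameter $r(t)$ only by spending the energy
\[
\E\int_0^T\alpha_t^2\,\d t\ \ge\ \kappa_*(\nu)\int_0^T|r(t)|^2\,\d t ,
\]
and that this constant is optimal. Thus the linear threshold is the global threshold of the ergodic potential problem, with no assumption of symmetry or unimodality. By contrast, the classical noisy Kuramoto model with bimodal frequencies can bifurcate subcritically \cite{BNS}.

We draw four consequences for the discounted game. Some concern all Nash equilibria. Others concern the \emph{minimizing} ones, which minimize the potential of the game. These exist from every initial state, and they are the equilibria picked out by selection results such as \cite{CD}.
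\begin{itemize}
\item For every $g$, the minimizing equilibria undergo a global transition at $\kappa_*(\nu)(1+O(\beta/\sigma^2))$, with an error uniform in $g$ (Theorem~\ref{th:min}).
\item If $\hat g\ge0$, global convergence holds for all $\kappa\le\kappa_c(g)$: for minimizing equilibria when $\beta$ is small, and for all equilibria when $g$ is narrow (Theorem~\ref{th:exact}).
\item For all parameters, every equilibrium becomes incoherent in an explicit range. If $\hat g\ge 0$, this range contains a fraction of $[0,\kappa_c(g)]$ that does not depend on $g$ (Theorem~\ref{th:all}).
\item For wide Gaussian distributions and a large range of $\kappa>\kappa_c(g)$, minimizing equilibria approach neither stationary states nor rotating waves (Theorem~\ref{th:gauss}). Non-convergent minimizers were previously constructed for other potential games in \cite{Ma}; see also \cite{CM,Ci}.
\end{itemize}
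We do not prove that \emph{all} Nash equilibria become incoherent up to $\kappa_c(g)$ for every $g$ with $\hat g\ge0$ and every $\beta$. That question remains open.

The energy inequality follows from a trace formula. It bounds the response of an oscillator to an arbitrary field, as a function of the frequency, by a positive mixture of shifted linear responses. The idea comes from integrable systems. The heat operator with a time-dependent potential is the Lax operator of the KP-II equation, and its periodic spectral theory, including sum rules for the $L^2$ norm of the potential, is developed in \cite{Kr,FKT}. We do not use that theory. Our proof combines the non-intersecting paths of Karlin and McGregor \cite{KM} (compare \cite{OW}) with a determinant identity of T-system type, which we solve as in the thermodynamic Bethe ansatz \cite{KNS}. A static analogue is the Lebedev--Milin inequality. It can be proved with Toeplitz determinants \cite{Wi}, and Mun and Rosenzweig \cite{MR} use it to locate phase transitions of free energies on the circle.

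Section~\ref{s.model} describes the model and states the results. The trace formula is proved in Section~\ref{s.trace} and the energy inequality in Section~\ref{s.cost}. Section~\ref{s.stable} treats global stability for general $g$, Section~\ref{s.positive} the case $\hat g\ge0$, and Section~\ref{s.gauss} the Gaussian case. Two appendices contain the parabolic estimates and the properties of the potential.

\section{Model and Results}\label{s.model}

Let $\T=\R/2\pi\Z$. Integrals in $x$ are taken with respect to $m(\d x)=\d x/2\pi$, and $\|\cdot\|$ is the norm of $L^2(m)$. The distribution $g$ is any probability measure on $\R$, and $\hat g(t):=\int e^{i\omega t}g(\d\omega)$. The state of a player follows
\[
\d X_t=(\omega+\alpha_t)\,\d t+\sigma\,\d B_t ,
\]
where $(X_0,\omega)$ is independent of the Brownian motion $B$ and has a law $\mu_0$ with second marginal $g$. The control $\alpha$ is progressively measurable, locally square integrable, and may depend on $(X_0,\omega)$. Let $\mu_t$ be the law of $(X_t,\omega)$, and let $f^\omega(t,\cdot)$ be the conditional density of $X_t$ given $\omega$. We set
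\[
\Ent(\mu_t):=\int_\R\int_\T f^\omega\log f^\omega\,g(\d\omega),\qquad
r_\omega(t):=\E[e^{iX_t}\mid\omega],\qquad r(t):=\int_\R r_\omega(t)\,g(\d\omega),
\]
with $\Ent(\mu_t)=\infty$ if there is no density. We call $r$ the \emph{order parameter}. By It\^o's formula,
\begin{equation}\label{eq:rdot}
\dot r_\omega=(i\omega-\nu)r_\omega+i\,\E[\alpha_te^{iX_t}\mid\omega].
\end{equation}

To a field $h:\R_+\to\C$ we associate $V(t,x):=\re(\overline{h(t)}e^{ix})$. A \emph{best response} to $h$ is a control that maximizes
\[
\E\int_0^\infty e^{-\beta t}\big(V(t,X_t)-\tfrac12\alpha_t^2\big)\d t .
\]
The Kuramoto cost $2\kappa\,\E\sin^2((x-X_t)/2)$ equals $\kappa-V(t,x)$ with $h=\kappa r$. So the following notion of equilibrium is the one in \cite{CCS2}.

\begin{definition}
A \emph{Nash equilibrium} is the flow $(\mu_t)_{t\ge0}$ of a control that is a best response to $h=\kappa r$, where $r$ is its own order parameter. It is \emph{asymptotically incoherent} if $r(t)\to0$ as $t\to\infty$.
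\end{definition}

The best response is the feedback $p=U_x$, where the value function $U=U^\omega$ and the density $f=f^\omega$ solve
\begin{equation}\label{eq:mfg}
\beta U=U_t+\nu U_{xx}+\omega U_x+\tfrac12U_x^2+V,\qquad f_t=\nu f_{xx}-((\omega+p)f)_x .
\end{equation}
The next lemma is proved in Appendix~\ref{a.parabolic}.

\begin{lemma}\label{lem:reg}
Let $h$ be continuous with $|h|\le\kappa$. Then $p$ and its $x$-derivatives are bounded, and for $t\ge1$ so are $f$, $1/f$ and the $x$-derivatives of $f$. The bounds depend only on $\sigma$ and on upper bounds for $\kappa$ and $\beta$. Moreover,
\begin{equation}\label{eq:equi}
|r(t)-r(s)|\le\int_\R\min\{2,(|\omega|+C)|t-s|\}\,g(\d\omega).
\end{equation}
If $h(t)\to0$, then $\|f^\omega(t)-1\|\to0$ uniformly in $\omega$.
\end{lemma}

In particular, an asymptotically incoherent equilibrium converges to $\unig$.

\subsection{Minimizing equilibria}

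Up to an additive constant, the potential of the game \cite{CCS2,HS} and its value are
\[
J(\alpha):=\int_0^\infty e^{-\beta t}j(t)\,\d t,\qquad j(t):=\tfrac12\E\,\alpha_t^2-\tfrac\kappa2|r(t)|^2,\qquad \cV(\mu_0):=\inf_\alpha J(\alpha).
\]
The flow of a minimizer of $J$ is called a \emph{minimizing equilibrium}. Appendix~\ref{a.potential} proves the following.

\begin{lemma}\label{lem:pot}
Minimizing equilibria exist for every $\mu_0$ and are Nash equilibria. Along each of them,
\begin{equation}\label{eq:dpp}
\int_s^\infty e^{-\beta(t-s)}j(t)\,\d t=\cV(\mu_s)\le\cV(\unig)\le0,\qquad s\ge0 .
\end{equation}
\end{lemma}

\subsection{Main Results}

In all statements the initial law $\mu_0$ is arbitrary.

\begin{theorem}[Cost of coherence]\label{th:cost}
For every $g$, every $T>0$ and every control,
\begin{equation}\label{eq:cost}
\kappa_*(\nu)\int_0^T|r(t)|^2\,\d t\ \le\ \E\int_0^T\alpha_t^2\,\d t+4\nu\Ent(\mu_0).
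\end{equation}
No larger constant is valid for all $T$, even when $\mu_0=\unig$. Starting from $\unig$, the zero control minimizes the ergodic potential $\liminf_{T\to\infty}\frac1T\int_0^Tj(t)\,\d t$ if and only if $\kappa\le\kappa_*(\nu)$.
\end{theorem}

\begin{theorem}[Global transition - general]\label{th:min}
Let $g$ and $\beta,\sigma>0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\kappa<\frac{\gamma}{\gamma+2\beta}\,\kappa_*(\nu)$, every minimizing equilibrium is asymptotically incoherent.
\item[(ii)] If $\kappa>\kappa_*(\nu+\beta/2)$, every minimizing equilibrium satisfies $\liminf_{T\to\infty}\frac1T\int_0^T|r|^2\,\d t>0$.
\end{enumerate}
\end{theorem}

By \eqref{eq:kstar}, $\kappa_*(\nu+\beta/2)\le(1+\beta/\sigma^2)^2\kappa_*(\nu)$. So the ratio of the two thresholds is $1+O(\beta/\sigma^2)$, uniformly in $g$.

When $\hat g\ge0$, the maximum in \eqref{eq:kstar} is attained at $\theta=0$, and
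\begin{equation}\label{eq:laplace}
\frac1{\kappa_*(y)}=\frac1{2y}\int_0^\infty e^{-yt}\hat g(t)\,\d t,\qquad
\frac1{\kappa_c(g)}=\frac1{2(\gamma+\nu)}\int_0^\infty(e^{-\nu t}+e^{-\gamma t})\hat g(t)\,\d t .
\end{equation}
It follows that $\kappa_c(g)\le\kappa_*(\nu+\beta/2)\le(1+O(\beta^2))\kappa_c(g)$ as $\beta\to0$. For this class we can reach $\kappa_c(g)$ itself.

\begin{theorem}[Exact threshold]\label{th:exact}
Suppose that $\hat g\ge0$, and fix $\sigma>0$.
\begin{enumerate}
\item[(i)] There is $\beta_0>0$ such that, for $\beta\le\beta_0$ and $\kappa\le\kappa_c(g)$, every minimizing equilibrium is asymptotically incoherent.
\item[(ii)] Fix any $\beta>0$, and let $g_\Delta$ be the law of $\Delta\omega$ when $\omega$ has law $g$. There is $\Delta_0>0$ with the following property for $\Delta\le\Delta_0$. All Nash equilibria of the game with distribution $g_\Delta$ are asymptotically incoherent if and only if $\kappa\le\kappa_c(g_\Delta)$.
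\end{enumerate}
\end{theorem}

\begin{theorem}[All equilibria - general]\label{th:all}
Let $g$ and $\beta,\sigma>0$ be arbitrary. Every Nash equilibrium is asymptotically incoherent if
\[
\kappa\le\gamma\sigma^2\qquad\text{or}\qquad\kappa<\frac{\nu}{2\gamma}\,\kappa_*(\gamma).
\]
If $\hat g\ge0$, the second condition holds whenever $\kappa<\frac{\sigma^2}{2(\sigma^2+\beta)}\,\kappa_c(g)$.
\end{theorem}

\begin{theorem}[No common frequency]\label{th:gauss}
For every $\lambda>1$ and $\epsilon\in(0,1)$ there are $c_0,c_1>0$ with the following property. Let $\beta,\sigma>0$, let $g$ be the centered Gaussian law with variance $\Delta^2$, and suppose that
\[
\lambda\,\kappa_c(g)\le\kappa\le c_0\Delta^2 .
\]
Then every minimizing equilibrium satisfies, for all sufficiently large $T$, all $s\ge0$ and all $\theta\in\R$,
\[
R:=\Big(\frac1T\int_s^{s+T}|r|^2\,\d t\Big)^{1/2}\ge\frac{c_1\sqrt\kappa}{\Delta}
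\qquad\text{and}\qquad
\Big|\frac1T\int_s^{s+T}e^{-i\theta t}r(t)\,\d t\Big|\le\epsilon R .
\]
In particular, $e^{-i\theta t}r(t)$ has no limit, for any $\theta$.
\end{theorem}

As $\Delta\to\infty$ we have $\kappa_c(g)\sim\sqrt{2/\pi}\,(\sigma^2+\beta)\Delta$. So for any fixed $\beta$ and $\sigma$, this range of $\kappa$ is nonempty once $\Delta$ is large.

\begin{example}
For the Cauchy distribution with scale $\Delta$, $\kappa_*(y)=2y(y+\Delta)$. The ergodic transition is at $\sigma^2(\nu+\Delta)$, and all discounted Nash equilibria become incoherent for $\kappa<\nu(\gamma+\Delta)$. For the standard Gaussian with $\sigma=2$ and $\beta=1$, \cite{CCS2} computes $\kappa_c(g)\approx13.77$. In that case all Nash equilibria become incoherent for $\kappa\le12$, and no minimizing equilibrium does for $\kappa>\kappa_*(5/2)\approx14.1$.
\end{example}

\section{A trace formula}\label{s.trace}

In this section $W:[0,T]\times\T\to\R$ is smooth, has mean zero in $x$, and vanishes for $t$ near $0$ and $T$. For $c\in\R$ and $X_0$ uniform, set
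\[
Z(c):=\E\exp\int_0^TW(t,X_0+ct+\sqrt2B_t)\,\d t .
\]
By the Feynman--Kac formula, $Z(c)=\int\psi(T,\cdot)$, where $\psi(0,\cdot)=1$ and
\begin{equation}\label{eq:heat}
\psi_t=\psi_{xx}-c\,\psi_x+W\psi .
\end{equation}

\begin{theorem}[Trace formula]\label{th:trace}
There are functions $\varrho_n\ge0$ on $\R$ such that, for every $c\in\R$,
\begin{equation}\label{eq:trace}
\log Z(c)=\sum_{n\ge1}\int_\R\frac{\varrho_n(\theta)\,\d\theta}{n^2+(c-\theta)^2},
\qquad\text{and}\qquad
\sum_{n\ge1}\int_\R\varrho_n(\theta)\,\d\theta\le\int_0^T\|W(t)\|^2\,\d t .
\end{equation}
\end{theorem}

\subsection{A family of determinants}

For $c\in\C$ and $\xi\in\frac12\Z$, let $\psi_\xi$ be the solution of \eqref{eq:heat} on $[0,T]\times\R$ with $\psi_\xi(0,x)=e^{i\xi x}$ and with $e^{-i\xi x}\psi_\xi$ periodic. For $\xi'\in\xi+\Z$, put
\[
G_c(\xi',\xi):=\int_\T e^{-i\xi'x}\psi_\xi(T,x).
\]
These are entire functions of $c$. When $W=0$, the matrix $G_c$ is diagonal with entries $e^{-T(\xi^2+ic\xi)}$. Define
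\[
S_N:=\Big\{-\frac{N-1}2,-\frac{N-3}2,\dots,\frac{N-1}2\Big\},\qquad e_N:=\sum_{\xi\in S_N}\xi^2=\frac{N(N^2-1)}{12},
\]
and
\[
\tau_N(c):=e^{Te_N}\det\big[G_c(\xi',\xi)\big]_{\xi',\xi\in S_N},\qquad\tau_0:=1 .
\]
Then $\tau_1=Z$ on $\R$, and $\tau_N\equiv1$ when $W=0$.

\begin{lemma}\label{lem:pos}
For real $c$, $\tau_N(c)$ is real and $\tau_N(c)\ge1$.
\end{lemma}

\begin{proof}
The function $\Psi(t,x_1,\dots,x_N):=\det[\psi_\xi(t,x_k)]_{1\le k\le N,\,\xi\in S_N}$ is bounded and solves
\[
\Psi_t=\sum_k\big(\partial_{x_k}^2-c\,\partial_{x_k}+W(t,x_k)\big)\Psi .
\]
It vanishes on the boundary of the alcove $\{x_1<\dots<x_N<x_1+2\pi\}$, because $\psi_\xi(t,x+2\pi)=(-1)^{N-1}\psi_\xi(t,x)$ for all $\xi\in S_N$. At time $0$ it is a nonzero constant times $\prod_{k<l}\sin((x_l-x_k)/2)$, and this product is positive in the alcove. Andr\'eief's identity gives
\[
\det[G_c]_{S_N}=\int_{0<x_1<\dots<x_N<2\pi}\overline{\Psi(0,x)}\,\Psi(T,x)\,m^{\otimes N}(\d x).
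\]
Replace $W$ by $sW$ with $s\in\R$, and represent $\Psi(T,x)$ by the Feynman--Kac formula for Brownian motion killed on leaving the alcove. We obtain $\tau_N(c;sW)=\int e^{sY}\d\mathbb Q$, where $Y$ is a bounded real functional of the path and $\mathbb Q$ is a positive measure that does not depend on $s$. Taking $s=0$ shows that $\mathbb Q$ is a probability measure. By Duhamel's formula, the derivative of $\tau_N(c;sW)$ at $s=0$ is $N\int_0^T\!\int_\T W=0$. Hence $\int Y\d\mathbb Q=0$, and Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:T}
For real $c$ and $N\ge1$,
\[
|\tau_N(c+i)|^2=|\tau_N(c-i)|^2\ \ge\ \tau_{N+1}(c)\,\tau_{N-1}(c).
\]
\end{lemma}

\begin{proof}
Conjugating \eqref{eq:heat} by $e^{iax}$ gives $G_c(\xi'+a,\xi+a)=e^{-T(a^2+ica)}G_{c-2ia}(\xi',\xi)$. Let $S^\pm:=S_N\pm\frac12$, and let $D(S',S)$ be the minor of $G_c$ with rows $S'$ and columns $S$. Then
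\[
D(S^\pm,S^\pm)=e^{-T(e_N+N/4\pm icN/2)}\,\tau_N(c\mp i).
\]
The sets $S^+$, $S^-$ and $S_{N-1}$ are obtained from $S_{N+1}$ by deleting its smallest element, its largest element, and both. The Desnanot--Jacobi identity therefore reads
\[
D(S_{N+1},S_{N+1})\,D(S_{N-1},S_{N-1})=D(S^+,S^+)D(S^-,S^-)-D(S^+,S^-)D(S^-,S^+).
\]
For real $c$, equation \eqref{eq:heat} has real coefficients, so $G_c(-\xi',-\xi)=\overline{G_c(\xi',\xi)}$. As $S^-=-S^+$, the two factors in each product on the right are complex conjugates. We drop the last product and use $e_{N+1}+e_{N-1}=2e_N+N/2$.
\end{proof}

\begin{lemma}\label{lem:asym}
As $|\re c|\to\infty$ in the strip $|\im c|\le1$, we have $\tau_N(c;sW)\to1$, uniformly in $\im c$ and $s\in[0,1]$. Moreover, for real $c$,
\begin{equation}\label{eq:tail}
\lim_{c\to\infty}c^2\log Z(c)=\int_0^T\|W(t)\|^2\,\d t .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_1,F_2,F_3$ be the functions with mean zero in $x$ defined by
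\[
\partial_xF_1=W,\qquad\partial_xF_2=(\partial_x^2-\partial_t)F_1,\qquad\partial_xF_3=(\partial_x^2-\partial_t)F_2+W^2-\|W\|^2 .
\]
They vanish near $t=0$ and $t=T$. Put $F=F_1/c+F_2/c^2+F_3/c^3$ and $\psi=e^F\chi$. Then $\chi=\psi$ at $t=0$ and $t=T$, and
\[
\chi_t=\chi_{xx}+(2F_x-c)\chi_x+Q\chi,\qquad Q:=W-cF_x+F_{xx}+F_x^2-F_t=\frac{\|W(t)\|^2}{c^2}+O(|c|^{-3}).
\]
For real $c$ and $\chi(0,\cdot)=1$, the maximum principle gives \eqref{eq:tail}.

For $|\im c|\le1$, the semigroup $e^{t(\partial_x^2-c\partial_x)}$ multiplies $e^{i\xi x}$ by a number of modulus at most $e^{-t(\xi^2-|\xi|)}$. On $[0,T]$ it is thus bounded on $H^1$ and maps $L^2$ to $H^1$ with norm at most $Ct^{-1/2}$, uniformly in $\re c$. Since $F_x$ and $Q$ are $O(1/|c|)$, Duhamel's formula shows that each entry of $G_c$ differs from its value for $W=0$ by $O(1/|c|)$. The same bounds hold for $sW$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:trace}}

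\textbf{Step 1}. We claim that $\tau_N$ has no zero in the strip $|\im c|\le1$. For each $s\in[0,1]$, Lemmas~\ref{lem:pos} and~\ref{lem:T} give $|\tau_N(c;sW)|\ge1$ on the two boundary lines. By Lemma~\ref{lem:asym}, there are no zeros with $|\re c|$ large, uniformly in $s$. By the argument principle, the number of zeros in the strip does not depend on $s$. It is zero for $s=0$.

\medskip\noindent
\textbf{Step 2}. For integers $0<n<M$, the Poisson kernel of a strip of width $M$ at height $n$ is
\[
\Pi^M_n(c)=\frac1{2M}\,\frac{\sin(\pi n/M)}{\cosh(\pi c/M)-\cos(\pi n/M)},
\qquad\text{with Fourier transform}\quad\frac{\sinh((M-n)k)}{\sinh(Mk)} .
\]
We also set $\Pi^M_0=\delta_0$ and $\Pi^M_M=0$. The Fourier transforms show that
\begin{equation}\label{eq:pirec}
\Pi^M_n=\Pi^2_1*(\Pi^M_{n+1}+\Pi^M_{n-1}),\qquad0<n<M .
\end{equation}
On the real line, define
\[
\ell_n:=\log\tau_n,\qquad\Gamma_n:=\log|\tau_n(\cdot+i)|^2-\ell_{n+1}-\ell_{n-1}.
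\]
These functions are bounded, and they are nonnegative by Lemmas~\ref{lem:pos} and~\ref{lem:T}. By Step~1, $\log|\tau_n|$ is bounded and harmonic in the strip $|\im c|\le1$. Its Poisson representation on the middle line is
\[
\ell_n=\Pi^2_1*(\ell_{n+1}+\ell_{n-1}+\Gamma_n).
\]
Convolve this with $\Pi^M_{n+1}+\Pi^M_{n-1}$, use \eqref{eq:pirec}, and sum over $0<n<M$. Since $\ell_0=0$, the sum telescopes to
\begin{equation}\label{eq:tele}
\ell_1=\sum_{n=1}^{M-1}\Pi^M_n*\Gamma_n+R_M,\qquad R_M:=\Pi^M_{M-1}*\ell_M .
\end{equation}

\medskip\noindent
\textbf{Step 3}. All terms in \eqref{eq:tele} are nonnegative, so $0\le R_M\le\ell_1$. The explicit formula gives $|\partial_c\log\Pi^M_{M-1}|\le\pi/M$. Hence, for all real $c$ and $c'$,
\[
R_M(c)\le e^{\pi|c-c'|/M}R_M(c')\le e^{\pi|c-c'|/M}\ell_1(c').
\]
Letting first $M$ and then $c'$ tend to infinity shows that $R_M(c)\to0$. As $M\to\infty$, the kernel $\Pi^M_n(c)$ increases to the half-plane Poisson kernel $n/(\pi(n^2+c^2))$. Monotone convergence in \eqref{eq:tele} gives the identity in \eqref{eq:trace} with $\varrho_n=n\Gamma_n/\pi$. Finally, multiply this identity by $c^2$ and let $c\to\infty$. Fatou's lemma and \eqref{eq:tail} give the bound on the total mass. \qed

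\section{The cost of coherence}\label{s.cost}

We first construct controls that produce coherence cheaply. They split the population into clusters that rotate at different speeds.

\begin{lemma}\label{lem:test}
Let $\beta\ge0$, $y\ge\nu+\beta/2$ and $\lambda>1$. Let $A_1,\dots,A_n\subset\R$ be disjoint intervals and let $\theta_1,\dots,\theta_n\in\R$. Suppose that
\[
k_l:=\int_{A_l}\frac{g(\d\omega)}{y^2+(\omega-\theta_l)^2}\ge\frac{2\lambda}\kappa,\qquad l=1,\dots,n .
\]
There are $L,c_2>0$, depending only on $\lambda$, and a control on $[0,L/y]$ that starts and ends at $\unig$, such that
\[
\int_0^{L/y}e^{-\beta t}j(t)\,\d t\le-c_2Ly^3\sum_lk_l .
\]
If $\beta>0$, it follows that $\beta\,\cV(\unig)\le-c_2y^4\sum_lk_l$.
\end{lemma}

\begin{proof}
For $\omega\in A_l$, set $D_\omega=y^2+(\omega-\theta_l)^2$ and
\[
z_\omega(t)=\frac{\delta y^2}{D_\omega}\,e^{\beta t/2}\sin\Big(\frac{\pi yt}L\Big)e^{i(\theta_lt+\varphi_l)},\qquad q_\omega=-i\big(\dot z_\omega+(\nu-i\omega)z_\omega\big).
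\]
Put $z_\omega=q_\omega=0$ for the other frequencies. On $[0,L/y]$ we have $|z_\omega|\le\delta e^L$, and we take $2\delta e^L<1$. The density $f^\omega=1+2\re(\bar z_\omega e^{ix})$ solves the Fokker--Planck equation with the bounded feedback $\alpha=2\re(\bar q_\omega e^{ix})/f^\omega$. It has $r_\omega=z_\omega$ and $\frac12\int\alpha^2f^\omega\le|q_\omega|^2/(1-2\delta e^L)$. Since $\nu+\beta/2\le y$,
\[
\int_0^{L/y}e^{-\beta t}|q_\omega|^2\,\d t\le\frac{\delta^2y^3L}{2D_\omega}\Big(1+\frac{\pi^2}{L^2}\Big).
\]
The average of $\int_0^{L/y}e^{-\beta t}|r|^2\,\d t$ over independent uniform phases $\varphi_l$ is $\frac12\delta^2y^3L\sum_lk_l^2$. So for some choice of the phases,
\[
\int_0^{L/y}e^{-\beta t}j(t)\,\d t\le\frac{\delta^2y^3L}2\sum_lk_l\Big(\frac{1+\pi^2/L^2}{1-2\delta e^L}-\lambda\Big).
\]
Choose $L$ large and then $\delta$ small, so that the last bracket is negative. Repeating the control periodically multiplies this negative cost by $(1-e^{-\beta L/y})^{-1}\ge y/(\beta L)$.
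\end{proof}

\subsection{Proof of Theorem~\ref{th:cost}}\label{ss.cost}

We may assume that the right side of \eqref{eq:cost} is finite. Let $h\in C_c^\infty((0,T);\C)$. For each $\omega$, let $\phi$ solve
\[
\phi_t+\nu\phi_{xx}+\omega\phi_x+\frac V{2\nu}\phi=0,\qquad\phi(T,\cdot)=1 .
\]
Then $\Phi=2\nu\log\phi$ solves $\Phi_t+\nu\Phi_{xx}+\omega\Phi_x+\frac12\Phi_x^2+V=0$. It\^o's formula and the Gibbs inequality give
\[
\E\Big[\int_0^T\big(V(t,X_t)-\tfrac12\alpha_t^2\big)\d t\,\Big|\,\omega\Big]\le\int\Phi(0)f^\omega(0)\le2\nu\log\int\phi(0)+2\nu\int f^\omega(0)\log f^\omega(0).
\]
After rescaling time, $\int\phi(0)=Z(\omega/\nu)$ for the potential $W(s,x)=V(s/\nu,x)/(2\nu^2)$ on $[0,\nu T]$. Averaging over $\omega$ yields
\begin{equation}\label{eq:dual}
\int_0^T\re(\bar hr)\,\d t\le\frac12\E\int_0^T\alpha_t^2\,\d t+2\nu\Ent(\mu_0)+2\nu\int_\R\log Z(\omega/\nu)\,g(\d\omega).
\end{equation}
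We have $\int_0^{\nu T}\|W\|^2\d s=(8\nu^3)^{-1}\int_0^T|h|^2\d t$. By \eqref{eq:kstar},
\begin{equation}\label{eq:Pn}
P_n(\theta):=\int_\R\frac{g(\d\omega)}{n^2+(\omega/\nu-\theta)^2}\le\frac{2\nu^2}{\kappa_*(\nu)},\qquad n\ge1,\ \theta\in\R .
\end{equation}
By Theorem~\ref{th:trace}, the last term in \eqref{eq:dual} is therefore at most $\int_0^T|h|^2\d t/(2\kappa_*(\nu))$. Letting $h$ converge boundedly to $\kappa_*(\nu)r$ on $(0,T)$ proves \eqref{eq:cost}.

If $\kappa>\kappa_*(\nu)$, apply Lemma~\ref{lem:test} with $\beta=0$, $y=\nu$, $A_1=\R$ and a maximizer $\theta_1$ in \eqref{eq:kstar}. It gives a loop at $\unig$ with $\int j\,\d t<0$. This proves that the constant is optimal. Repeating the loop gives a negative ergodic potential, while for $\kappa\le\kappa_*(\nu)$ this potential is nonnegative by \eqref{eq:cost}. \qed

\subsection{A strict inequality}

For a smooth $W$ on $\T$, let $\Lambda(W)$ be the largest eigenvalue of $\partial_x^2+W$.

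\begin{lemma}\label{lem:eig}
If $W\ne0$ has mean zero, then $\Lambda(W)<\|W\|^2$. Consequently, every smooth positive probability density satisfies $\|f-1\|^2\le\int f_x^2/f$.
\end{lemma}

\begin{proof}
The logarithm $u$ of the positive eigenfunction solves $u''+(u')^2+W=\Lambda$. Integrating gives $\Lambda=\|u'\|^2$. Testing with $u''$ gives $\|u''\|^2=-\int Wu''$. Hence $\Lambda=\|u'\|^2\le\|u''\|^2\le\|W\|^2$. Equality forces $u''=-W$. Then $(u')^2$ is constant, so $u'=0$ and $W=0$. For the second claim, take $W=(f-1)/2$ in the variational bound $\int Wf-\frac14\int f_x^2/f\le\Lambda(W)$.
\end{proof}

\begin{proposition}\label{pr:strict}
Suppose that $\hat g\ge0$. There is a continuous function $\zeta\ge0$ on $[0,1]$, positive on $(0,1]$ and depending only on $g$ and $\nu$, such that \eqref{eq:cost} holds with $2\int_0^T\zeta(|r|)\,\d t$ added to its left side.
\end{proposition}

\begin{proof}
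We have $P_n(\theta)=\frac1n\int_0^\infty e^{-nt}\hat g(t/\nu)\cos(\theta t)\,\d t$. Thus $P_n\le P_1(0)/2$ for $n\ge2$. The function $P_1$ vanishes at infinity and has a unique, nondegenerate maximum $P_1(0)=2\nu^2/\kappa_*(\nu)$. So there is $\eta\in(0,\frac12]$ such that
\[
P_n(\theta)\le P_1(0)\Big(1-\eta+\frac\eta{n^2+\theta^2}\Big),\qquad n\ge1,\ \theta\in\R .
\]
Using \eqref{eq:trace} once more at $c=0$, we get
\[
\int_\R\log Z(\omega/\nu)\,g(\d\omega)\le P_1(0)\Big((1-\eta)\int\|W\|^2\d s+\eta\log Z(0)\Big).
\]
The $L^2$ energy estimate for \eqref{eq:heat} gives $\log Z(0)\le\int\Lambda(W(s))\,\d s$. By Lemma~\ref{lem:eig}, $\|W\|^2-\Lambda(W)$ is a continuous function of $|h|$ that is positive for $h\ne0$. We insert this bound in \eqref{eq:dual} and let $h\to\kappa_*(\nu)r$ as before.
\end{proof}

\section{Global stability of the uniform measure}\label{s.stable}

Fix a Nash equilibrium. In this section, $C$ denotes constants that depend only on the bounds of Lemma~\ref{lem:reg} and on $\beta$ and $\sigma$. For $t\ge1$, let
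\[
I^\omega(t):=\int\frac{(f_x^\omega)^2}{f^\omega},\qquad I(t):=\int_\R I^\omega(t)\,g(\d\omega).
\]
Lemma~\ref{lem:eig} and the logarithmic Sobolev inequality on the circle \cite{We}, namely $\int f\log f\le\frac12\int f_x^2/f$, give
\begin{equation}\label{eq:rI}
2|r|^2\le I,\qquad2\Ent(\mu_t)\le I .
\end{equation}
The next estimate is a time-dependent form of H\"ofer's heat flow criterion for stationary equilibria \cite{Ho}. Related displacement convexity computations appear in \cite{GS}.

\begin{lemma}\label{lem:virial}
For $1\le s\le t$,
\begin{equation}\label{eq:virial}
\int_s^t\Big(\gamma\nu I+\frac{\nu^2}{12}I^2\Big)\d u\le\kappa\int_s^t|r|^2\,\d u+C\big(\sqrt{I(s)}+\sqrt{I(t)}\big),
\end{equation}
where $C$ depends only on $\sigma$ and on upper bounds for $\kappa$ and $\beta$.
\end{lemma}

\begin{proof}
Fix $\omega$ and write $w=\log f$. We differentiate the first equation in \eqref{eq:mfg} twice and use $V_{xx}=-V$. Together with the second equation, this gives
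\begin{align}
\frac{\d}{\d t}\int p_xf&=\beta\int p_xf-\int p_x^2f+\int Vf,\nonumber\\
\frac{\d}{\d t}\int fw&=-\nu I^\omega-\int p_xf,\label{eq:ent}\\
\nu\frac{\d}{\d t}I^\omega&=-2\nu^2\int w_{xx}^2f+2\nu\int w_{xx}p_xf\le\int p_x^2f-\nu^2\int w_{xx}^2f .\nonumber
\end{align}
With $b^\omega:=\int p_xf+\beta\int fw+\nu I^\omega$, we deduce
\[
\frac{\d b^\omega}{\d t}+\beta\nu I^\omega+\nu^2\int w_{xx}^2f\le\int Vf .
\]
Write $f=v^2$. Integration by parts, Poincar\'e's inequality and the Cauchy--Schwarz inequality give
\[
\int w_{xx}^2f=4\int v_{xx}^2+\frac43\int\frac{v_x^4}{v^2}\ge I^\omega+\frac{(I^\omega)^2}{12}.
\]
Since $\int p_xf=-\int pf_x$ and $I^\omega$ is bounded, $|b^\omega|\le C\sqrt{I^\omega}$. We integrate in time and in $\omega$, and use Jensen's inequality and
\begin{equation}\label{eq:nash}
\int_\R\int_\T Vf^\omega\,g(\d\omega)=\re(\bar hr)=\kappa|r|^2 .\qedhere
\end{equation}
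\end{proof}

By \eqref{eq:equi}, $r$ is uniformly continuous. So an equilibrium is asymptotically incoherent as soon as $|r|^2$ or $|r|^4$ is integrable on $\R_+$.

\subsection{Proof of Theorem~\ref{th:all}}

If $\kappa\le\gamma\sigma^2=2\gamma\nu$, then $\kappa|r|^2\le\gamma\nu I$ by \eqref{eq:rI}. Lemma~\ref{lem:virial} shows that $I^2$, and hence $|r|^4$, is integrable on $[1,\infty)$.

For the second condition, we compute from \eqref{eq:mfg} that
\[
\frac{\d}{\d t}\int U(f-1)=\beta\int U(f-1)+\frac12\int p^2(f+1)-\int Vf .
\]
By Poincar\'e's inequality and Lemma~\ref{lem:eig}, $|\int U(f-1)|\le\|p\|\sqrt{I^\omega}$. This quantity is bounded, and $\beta\|p\|\sqrt{I^\omega}\le\frac12\|p\|^2+\frac12\beta^2I^\omega$. Hence
\begin{equation}\label{eq:action}
\int_1^T\!\!\int p^2f\,\d t\le\int_1^T\Big(2\int Vf+\beta^2I^\omega\Big)\d t+C .
\end{equation}
Now set $\tilde\alpha=p+\beta f_x/f$. Then $f_t=\gamma f_{xx}-((\omega+\tilde\alpha)f)_x$. So the same flow is produced by the bounded feedback $\tilde\alpha$ in a model with diffusivity $\gamma$ in place of $\nu$. By \eqref{eq:ent},
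\[
\int\tilde\alpha^2f=\int p^2f+(2\beta\nu+\beta^2)I^\omega+2\beta\frac{\d}{\d t}\int f\log f .
\]
We apply Theorem~\ref{th:cost} to this model on $[1,T]$, and then use \eqref{eq:action}, \eqref{eq:nash} and \eqref{eq:virial}:
\[
\kappa_*(\gamma)\int_1^T|r|^2\,\d t\le2\kappa\int_1^T|r|^2\,\d t+2\beta\gamma\int_1^TI\,\d t+C\le\frac{2\gamma\kappa}\nu\int_1^T|r|^2\,\d t+C .
\]
Thus $|r|^2$ is integrable if $\kappa<\nu\kappa_*(\gamma)/(2\gamma)$. Finally, if $\hat g\ge0$, then \eqref{eq:laplace} gives $\kappa_*(\gamma)\ge2\gamma\kappa_c(g)/(\gamma+\nu)$, which is the last claim. \qed

\subsection{Proof of Theorem~\ref{th:min}}

(i) Apply \eqref{eq:cost} on $[s,T]$ and integrate against $\beta e^{-\beta(T-s)}\d T$. With \eqref{eq:dpp}, this gives
\begin{equation}\label{eq:disc}
\frac{\kappa_*(\nu)-\kappa}2\int_s^\infty e^{-\beta(t-s)}|r(t)|^2\,\d t\le2\nu\Ent(\mu_s).
\end{equation}
Integrate over $s\in[1,T]$, and use \eqref{eq:rI} and \eqref{eq:virial}:
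\[
\frac{\kappa_*(\nu)-\kappa}{2\beta}\int_1^T|r|^2\,\d t\le\nu\int_1^TI\,\d t+C\le\frac\kappa\gamma\int_1^T|r|^2\,\d t+C .
\]
Under our hypothesis the coefficient on the left is the larger one. So $|r|^2$ is integrable.

(ii) The function $j$ is bounded. Averaging \eqref{eq:dpp} over an interval of length $T$ therefore gives
\begin{equation}\label{eq:avg}
\frac1T\int_s^{s+T}j(t)\,\d t\le\beta\,\cV(\unig)+\frac CT,\qquad s\ge0 .
\end{equation}
Lemma~\ref{lem:test} with $y=\nu+\beta/2$, $A_1=\R$ and a maximizer $\theta_1$ in \eqref{eq:kstar} shows that $\cV(\unig)<0$. The claim follows because $j\ge-\kappa|r|^2/2$. \qed

\section{The case of a nonnegative Fourier transform}\label{s.positive}

The proof of Theorem~\ref{th:exact} has two parts. The global estimates show that the field is eventually small. A maximum principle then shows that a small field must decay.

\subsection{Small fields}

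Let $h$ be a bounded measurable field defined on all of $\R$. For $k\ne0$, the Fourier coefficients of a bounded solution of \eqref{eq:mfg} satisfy
\begin{equation}\label{eq:fourier}
\begin{aligned}
p_k(t)&=ik\int_0^\infty e^{-(\beta+\nu k^2-ik\omega)s}\,(V+\tfrac12p^2)_k(t+s)\,\d s,\\
f_k(t)&=-ik\int_0^\infty e^{-(\nu k^2+ik\omega)s}\,(pf)_k(t-s)\,\d s,
\end{aligned}
\end{equation}
with $p_0=0$ and $f_0=1$. In the Banach algebra with norm $\sum_k\sup_t|u_k(t)|$, both integral operators have norm at most $1/\nu$. So for $\|h\|_\infty\le\epsilon_0(\nu)$, the system \eqref{eq:fourier} has a solution given by a power series in $(h,\bar h)$, which converges uniformly in $\omega$ and $\beta\ge0$. For $\beta>0$, this $p$ is the gradient of a bounded solution of the first equation in \eqref{eq:mfg}. By verification, it is the optimal feedback.

Only odd orders contribute to $r_\omega=f_{-1}$. After averaging in $\omega$, the order parameter of this solution is
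\begin{equation}\label{eq:expand}
K*h+\cC[h]+O(\|h\|_\infty^5),\qquad K(s):=\frac{\hat g(s)}{2(\gamma+\nu)}\big(e^{-\nu s}\mathbf 1_{s\ge0}+e^{\gamma s}\mathbf 1_{s<0}\big).
\end{equation}
If $\hat g\ge0$, then $K\ge0$, $K>0$ near the origin, and $\int K=1/\kappa_c(g)$. The cubic term $\cC[h](t)$ is a finite sum of iterated integrals of three values of $h$ or $\bar h$. The weights are dominated by a fixed integrable function, and they depend on $g$ only through values of $\hat g$. Hence $\cC[h](0)$ is jointly continuous under convergence of $\beta$, weak convergence of $g$, and bounded pointwise convergence of $h$.

\begin{lemma}\label{lem:cubic}
Suppose that $\hat g\ge0$. If $\beta=0$ or $g=\delta_0$, then $\re\cC[1]<0$.
\end{lemma}

\begin{proof}
Let $h\equiv2\delta$ be real, $a_k=\beta+\nu k^2-ik\omega$ and $b_k=\nu k+i\omega$. With $p_k=ikU_k$, the system \eqref{eq:fourier} becomes
\[
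a_kU_k=\delta\,\mathbf 1_{|k|=1}-\frac12\sum_ll(k-l)U_lU_{k-l},\qquad b_kf_k=\sum_ll\,U_lf_{k-l}.
\]
To leading order, $U_1=\delta/a_1$, $f_1=U_1/b_1$, $U_2=-U_1^2/(2a_2)$ and $f_2=(2U_2+U_1f_1)/b_2$. The cubic part of $b_1f_1$ is $2U_2\bar U_1/a_1+2U_2\bar f_1-\bar U_1f_2$. So the coefficient of $\delta^3$ in $f_1$ is
\[
d(\omega)=-\frac1{a_1^2\bar a_1b_1}\Big(\frac1{a_1a_2}+\frac1{a_2\bar b_1}-\frac1{a_2b_2}+\frac1{b_1b_2}\Big),
\]
and $8\re\cC[1]=\int\re d(\omega)\,g(\d\omega)$. At $\omega=0$ all the $a_k,b_k$ are positive and $b_1<b_2$, so $d(0)<0$. If $\beta=0$ and $c=\omega/\nu$, then
\begin{equation}\label{eq:cubic0}
\nu^6d(\omega)=\frac{5c^2-7}{2(1+c^2)^3(4+c^2)}=-\frac14\int_0^\infty\big(2e^{-t}-e^{-2t}+t^2e^{-t}\big)\cos(ct)\,\d t .
\end{equation}
The average of this function under $g$ is negative because $\hat g\ge0$.
\end{proof}

\begin{proposition}\label{pr:local}
Let $\beta_n>0$ and $\hat g_n\ge0$. Suppose that $\beta_n\to\beta$ and $g_n\to g$ weakly, where $\beta=0$ or $g=\delta_0$. Consider Nash equilibria with parameters $(\beta_n,g_n,\kappa_n)$ and fields $h_n$, where $\kappa_n\le\kappa_c(g_n)$ at the discount rate $\beta_n$. If $M_n:=\limsup_{t\to\infty}|h_n(t)|$ tends to zero, then $M_n=0$ for all large $n$.
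\end{proposition}

\begin{proof}
Suppose that $M_n>0$ along a subsequence, and drop the index $n$ for the moment. Choose $t_0$ with $|h|\le M+M^4$ on $[t_0,\infty)$, and let $\tilde h=h\mathbf 1_{[t_0,\infty)}$. On $[t_0,\infty)$ the optimal feedbacks for $h$ and $\tilde h$ coincide. The equilibrium density and the series solution for $\tilde h$ then solve the same Fokker--Planck equation, and both have unit mass. By Doeblin's argument their difference tends to zero in $L^1$, uniformly in $\omega$.

We can therefore choose $t_1\ge t_0+1/M$ with $|h(t_1)|\ge M-M^4$, so large that the two order parameters differ by at most $M^4$ on $[t_1-1/M,\infty)$. After a rotation, $h(t_1)>0$. By \eqref{eq:expand}, the function $u=\tilde h(t_1+\cdot)/M$ satisfies $\|u\|_\infty\le1+M^3$, $u(0)\ge1-M^3$, and
\begin{equation}\label{eq:u}
u=\kappa K*u+\kappa M^2\cC[u]+O(M^3)\qquad\text{on }[-1/M,\infty).
\end{equation}
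Since $K\ge0$ and $\kappa\int K\le1$, the real part of \eqref{eq:u} at the origin gives
\begin{equation}\label{eq:sign}
\kappa\re\cC[u](0)\ge-CM .
\end{equation}

We now restore the index. The kernels $K_n$ converge in $L^1$ to the kernel $K$ of $(\beta,g)$, so the functions $K_n*u_n$ are equicontinuous. By \eqref{eq:u}, along a subsequence $\kappa_n\to\kappa$ and $u_n\to u$ locally uniformly, with
\[
u=\kappa K*u,\qquad|u|\le1=u(0),\qquad\kappa\textstyle\int K\le1 .
\]
At a point $t$ where $u(t)=1$, these relations force $\kappa\int K=1$ and $u(t-s)=1$ whenever $K(s)>0$. The set $\{u=1\}$ is thus open, closed and nonempty, so $u\equiv1$. Passing to the limit in \eqref{eq:sign} gives $\re\cC[1]\ge0$. This contradicts Lemma~\ref{lem:cubic}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}

For the convergence statements, by Proposition~\ref{pr:local} it is enough to show that $\limsup_{t\to\infty}|r(t)|$ tends to zero, uniformly over the equilibria and couplings in question. The limit is $\beta\to0$ in (i) and $\Delta\to0$ in (ii). The constants below do not depend on $\beta\le1$ in (i), or on $\Delta\le1$ in (ii). In both cases \eqref{eq:equi} gives a uniform modulus of continuity for $r$.

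(i) We have $\kappa\le\kappa_c(g)\le\kappa_*(\nu)+C\beta$. Put $a(s):=\beta\int_s^\infty e^{-\beta(t-s)}|r|^2\,\d t\le1$. Repeating the proof of \eqref{eq:disc} with Proposition~\ref{pr:strict} gives
\begin{equation}\label{eq:zeta}
\int_s^\infty e^{-\beta(t-s)}\zeta(|r(t)|)\,\d t\le2\nu\Ent(\mu_s)+Ca(s),\qquad s\ge1 .
\end{equation}
The right side is bounded by Lemma~\ref{lem:reg}. We multiply by $\beta$ and use that $\zeta>0$ on $(0,1]$. It follows that $\sup_{s\ge1}a(s)\le\delta(\beta)$, for a function $\delta$ that tends to zero with $\beta$. By \eqref{eq:rI} and \eqref{eq:virial},
\[
\beta\int_s^{s+1/\beta}\Ent(\mu_t)\,\d t\le C(\delta(\beta)+\beta).
\]
So there is $s'\in[s,s+1/\beta]$ with $\Ent(\mu_{s'})\le C(\delta(\beta)+\beta)$. Applying \eqref{eq:zeta} at $s'$, we obtain
\[
\int_{s+1/\beta}^{s+2/\beta}\zeta(|r(t)|)\,\d t\le C(\delta(\beta)+\beta),\qquad s\ge1 .
\]
By equicontinuity, $\limsup_{t\to\infty}|r(t)|$ tends to zero with $\beta$.

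(ii) We have $\kappa\le\kappa_c(g_\Delta)\le2\gamma\nu+\delta$, where $\delta=\delta(\Delta)>0$ tends to zero with $\Delta$. We may assume $\delta\le1$. By \eqref{eq:rI} and \eqref{eq:virial},
\[
\int_s^tI^2\,\d u\le C\big(\delta(t-s)+\sqrt{I(s)}+\sqrt{I(t)}\big),\qquad1\le s\le t .
\]
As $I$ is bounded, every interval of length $\delta^{-1/2}$ in $[1,\infty)$ contains a time at which $I^2\le C\delta^{1/2}$. Take three consecutive such intervals, and choose $s$ and $t$ to be such times in the first and the third. The integral of $4|r|^4\le I^2$ over the middle interval is then at most $C\delta^{1/8}$. Again we conclude by equicontinuity.

The converse in (ii) is due to \cite[Section~3]{CCS2}, and we recall the argument. By the symmetry of $g_\Delta$, the stationary order parameter produced by a constant field $h>0$ is real. It is continuous in $h$, bounded by one, and has slope $1/\kappa_c(g_\Delta)$ at zero. So for $\kappa>\kappa_c(g_\Delta)$ the equation $h=\kappa r$ has a positive solution, which is a non-uniform stationary equilibrium. \qed

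\section{The case of Gaussian frequencies}\label{s.gauss}

We prove Theorem~\ref{th:gauss}. Let $g_0=1/(\sqrt{2\pi}\Delta)$ be the maximum of the density of $g$.

\medskip\noindent
\textbf{Step 1}. We bound the value from above by using many clusters. By \eqref{eq:laplace}, or directly from \eqref{eq:kc}, $\kappa_c(g)\ge(\gamma+\nu)/(\pi g_0)$. Hence
\[
y:=\frac{\pi g_0\kappa}{2\lambda}\ge\nu+\frac\beta2 .
\]
Let $\lambda'=(1+\lambda)/2$. Choose $A$ large and $\delta$ small, depending on $\lambda$, so that $\frac2\pi e^{-\delta^2/2}\arctan A\ge\lambda'/\lambda$. Since $y/\Delta\le\kappa/\Delta^2\le c_0$, for small $c_0$ the interval $[-\delta\Delta,\delta\Delta]$ contains at least $\delta\Delta/(2Ay)$ disjoint intervals $A_l$ of length $2Ay$. If $\theta_l$ is the center of $A_l$, then
\[
k_l\ge g_0e^{-\delta^2/2}\,\frac{2\arctan A}y\ge\frac{2\lambda'}\kappa .
\]
Lemma~\ref{lem:test} gives $\beta\,\cV(\unig)\le-c_1^2\kappa^2/\Delta^2$, with $c_1>0$ depending only on $\lambda$. By \eqref{eq:avg}, for large $T$ the average of $j$ on $[s,s+T]$ is at most $-c_1^2\kappa^2/(2\Delta^2)$. Therefore
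\begin{equation}\label{eq:R}
R\ge\frac{c_1\sqrt\kappa}\Delta\qquad\text{and}\qquad\frac1T\,\E\int_s^{s+T}\alpha_t^2\,\d t\le\kappa R^2 .
\end{equation}

\medskip\noindent
\textbf{Step 2}. We show that this energy is too small to concentrate the coherence at one frequency. Multiplying \eqref{eq:rdot} by $e^{-i\theta t}$ and averaging in time gives
\[
|\omega-\theta|\,\Big|\frac1T\int_s^{s+T}e^{-i\theta t}r_\omega\,\d t\Big|\le\Big(\frac1T\,\E\Big[\int_s^{s+T}\alpha_t^2\,\d t\,\Big|\,\omega\Big]\Big)^{1/2}+\frac2T .
\]
We use this bound for $|\omega-\theta|>w$, and $|r_\omega|\le1$ for the other frequencies. By the Cauchy--Schwarz inequality and \eqref{eq:R},
\[
\Big|\frac1T\int_s^{s+T}e^{-i\theta t}r\,\d t\Big|\le2g_0w+R\sqrt{\frac{2\kappa g_0}w}+\frac2{Tw}.
\]
Take $w=\epsilon R\Delta/4$. The first term is at most $\epsilon R/4$. By \eqref{eq:R}, $2\kappa g_0/w\le4\sqrt{c_0}/(\epsilon c_1)$, so the second term is at most $\epsilon R/2$ if $c_0$ is small. Since $R$ is bounded below, the third term is at most $\epsilon R/4$ for large $T$. \qed

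\appendix

\section{Parabolic estimates}\label{a.parabolic}

We prove Lemma~\ref{lem:reg}. Fix $(t,x)$ and $a>0$ with $a^2\ge\sup_{s\ge t}|h(s)|$. Let $\alpha$ be optimal at $(t,x)$, with trajectory $X$. From $x\pm\delta$, the controls $\alpha_s\mp\delta ae^{-a(s-t)}$ produce the trajectories $X_s\pm\delta e^{-a(s-t)}$. Since $|V_{xx}|\le a^2$,
\[
U(t,x+\delta)+U(t,x-\delta)-2U(t,x)\ge-2a^2\delta^2\int_t^\infty e^{-2a(s-t)}\,\d s=-a\delta^2 .
\]
Thus $p_x\ge-a$. As $p$ is periodic with mean zero,
\begin{equation}\label{eq:pbound}
|p(t,x)|\le2\pi\sup_{s\ge t}|h(s)|^{1/2}.
\end{equation}
In the moving frame $x-\omega t$, the term with $\omega$ disappears from \eqref{eq:mfg}, and all $x$-derivatives of $V$ remain bounded by $\kappa$. Duhamel's formula on unit time intervals then bounds the $x$-derivatives of $p$, and those of $f$ for $t\ge1$. The Gaussian bounds for diffusions with bounded drift give the upper and lower bounds on $f$. The same lower bound on the transition density gives the Doeblin condition used in Proposition~\ref{pr:local}.

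The estimate \eqref{eq:equi} follows from \eqref{eq:rdot} and \eqref{eq:pbound}. Finally, for $t\ge1$,
\[
\frac12\frac{\d}{\d t}\|f-1\|^2=-\nu\|f_x\|^2+\int pff_x\le-\frac\nu2\|f-1\|^2+C\|p(t)\|_\infty^2 .
\]
If $h(t)\to0$, the last term tends to zero uniformly in $\omega$ by \eqref{eq:pbound}. \qed

\section{The potential structure}\label{a.potential}

We prove Lemma~\ref{lem:pot}. We have $-\frac\kappa2|r|^2=\min_h\{\frac{|h|^2}{2\kappa}-\re(\bar hr)\}$, with the minimum attained only at $h=\kappa r$. Exchanging the two infima gives
\[
\cV(\mu)=\inf_hH_\mu(h),\qquad H_\mu(h):=\int_0^\infty e^{-\beta t}\frac{|h|^2}{2\kappa}\,\d t-\int U^\omega(0,x)\,\mu(\d x,\d\omega),
\]
where $h$ ranges over continuous fields with $|h|\le\kappa$, and $U^\omega$ is the value function for $h$. The same identity shows that a minimizer of $J$ is a best response to $\kappa r$. Hence it is a Nash equilibrium.

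Replacing $h$ by $\kappa r$, where $r$ is the order parameter of the best response to $h$, does not increase $H_\mu$. By \eqref{eq:equi}, there is thus an equicontinuous minimizing sequence. Since $H_\mu$ is continuous under bounded locally uniform convergence, it has a minimizer. The best response to this minimizer minimizes $J$.

The equality in \eqref{eq:dpp} holds because otherwise we could lower $J$ by switching, at time $s$, to the feedback of a minimizing equilibrium started from $\mu_s$. Next, the average of $H_\mu(e^{i\varphi}h)$ over $\varphi\in\T$ equals $H_{\unig}(h)$, so $\cV(\mu)\le\cV(\unig)$. The choice $h=0$ gives $\cV(\unig)\le0$. \qed

\begin{thebibliography}{99}
\bibitem{BNS} L.~L. Bonilla, J.~C. Neu, and R.~Spigler. Nonlinear stability of incoherence and collective synchronization in a population of coupled oscillators. \emph{J. Stat. Phys.}, 67, 1992.
\bibitem{CM} P.~Cardaliaguet and M.~Masoero. Weak KAM theory for potential MFG. \emph{J. Differential Equations}, 268, 2020.
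\bibitem{CCS} R.~Carmona, Q.~Cormier, and H.~M. Soner. Synchronization in a Kuramoto mean field game. \emph{Comm. Partial Differential Equations}, 48:1214--1244, 2023.
\bibitem{CCS2} R.~Carmona, Q.~Cormier, and H.~M. Soner. Kuramoto mean field game with intrinsic frequencies. arXiv:2509.18000, 2025.
\bibitem{CD} A.~Cecchin and F.~Delarue. Selection by vanishing common noise for potential finite state mean field games. \emph{Comm. Partial Differential Equations}, 47, 2022.
\bibitem{CC} A.~Cesaroni and M.~Cirant. Stationary equilibria and their stability in a Kuramoto MFG with strong interaction. \emph{Comm. Partial Differential Equations}, 49, 2024.
\bibitem{Ci} M.~Cirant. On the existence of oscillating solutions in non-monotone mean-field games. \emph{J. Differential Equations}, 266, 2019.
\bibitem{FKT} J.~Feldman, H.~Kn\"orrer, and E.~Trubowitz. \emph{Riemann Surfaces of Infinite Genus}. CRM Monograph Series, Amer. Math. Soc., 2003.
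\bibitem{GS} D.~A. Gomes and T.~Seneci. Displacement convexity for first-order mean-field games. \emph{Minimax Theory Appl.}, 3, 2018.
\bibitem{Ho} F.~H\"ofer. Convergence of potential mean-field games via Lyapunov methods. arXiv:2604.17639, 2026.
\bibitem{HS} F.~H\"ofer and H.~M. Soner. Optimal control and potential games in the mean field. Preprint, 2024.
\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9, 1959.
\bibitem{Kr} I.~M. Krichever. Spectral theory of two-dimensional periodic operators and its applications. \emph{Russian Math. Surveys}, 44, 1989.
\bibitem{KNS} A.~Kuniba, T.~Nakanishi, and J.~Suzuki. T-systems and Y-systems in integrable systems. \emph{J. Phys. A}, 44, 2011.
\bibitem{Ma} M.~Masoero. On the long time convergence of potential MFG. \emph{NoDEA Nonlinear Differential Equations Appl.}, 26, 2019.
\bibitem{MR} K.~Mun and M.~Rosenzweig. Phase transitions in Doi--Onsager, noisy transformer, and other multimodal models. arXiv:2604.16288, 2026.
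\bibitem{Mu} S.~Munoz. Uniqueness of synchronized stationary equilibria in the Kuramoto mean field game. arXiv:2605.13783, 2026.
\bibitem{OW} N.~O'Connell and J.~Warren. A multi-layer extension of the stochastic heat equation. \emph{Comm. Math. Phys.}, 341, 2016.
\bibitem{We} F.~B. Weissler. Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. \emph{J. Funct. Anal.}, 37, 1980.
\bibitem{Wi} H.~Widom. On an inequality of Osgood, Phillips and Sarnak. \emph{Proc. Amer. Math. Soc.}, 102, 1988.
\bibitem{YMMS} H.~Yin, P.~G. Mehta, S.~P. Meyn, and U.~V. Shanbhag. Synchronization of coupled oscillators is a game. \emph{IEEE Trans. Automat. Control}, 57:920--935, 2012.
\bibitem{YMMS2} H.~Yin, P.~G. Mehta, S.~P. Meyn, and U.~V. Shanbhag. On the efficiency of equilibria in mean-field oscillator games. \emph{Dyn. Games Appl.}, 4, 2014.
\end{thebibliography}

\end{document}
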